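# Multiplicative weights in congestion games: sharp step-size conditions for convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palaiopanos, Panageas and Piliouras (2017) state that linear multiplicative weights converges in every congestion game at every admissible learning rate, and that it reaches a Nash equilibrium when the fixed points are isolated. We show that this is false for four players on two links, and we replace it by a theorem with sharp hypotheses and stronger conclusions.

In symmetric and load-balancing games, every admissible rate works if each latency increment is nonnegative and at least half of every earlier one. The constant ½ is optimal. In arbitrary $N$-player potential games with costs in $[0,1]$, the critical rate is $(1+O(N^{-1/2}))\sqrt{8\pi/N}$, for both the linear and the exponential rule. In these ranges every fully mixed orbit converges to a single Nash equilibrium at a polynomial rate, with no isolation assumption. Finally, both rules can be chaotic on an open set of initial conditions, which answers a question from the same paper.

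## 1. Setting and previous results

A finite *potential game* has $N$ players, strategy sets $S_i$, costs $c_i(s)$ and a function $\Phi$ such that $D_i=c_i-\Phi$ does not depend on $s_i$.

In a *congestion game*, strategies are sets of edges. Let $n_e$ be the number of players who have a strategy containing $e$. At load $k\in\{1,\dots,n_e\}$, edge $e$ costs each of its users $\ell_e(k)$. Rosenthal's potential is $\Phi=\sum_e\sum_{k\le \mathrm{load}(e)}\ell_e(k)$. The game is *symmetric* if all $S_i$ coincide, and *load-balancing* if every strategy is a single edge.

Let $\Delta$ be the set of mixed profiles $p$. Write $c_{i\gamma}$ for player $i$'s expected cost of playing $\gamma$, and put
$$\hat c_i=\sum_\gamma p_{i\gamma}c_{i\gamma},\qquad \Psi(p)=\mathbb E_p\Phi,\qquad V(p)=\sum_{i,\gamma}p_{i\gamma}(c_{i\gamma}-\hat c_i)^2 .$$
We study $p(t+1)=Tp(t)$ under the linear and the exponential rule:
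$$\text{(L)}\quad (Tp)_{i\gamma}\propto p_{i\gamma}(1-\epsilon_ic_{i\gamma}),\qquad\qquad \text{(E)}\quad (Tp)_{i\gamma}\propto p_{i\gamma}(1-\epsilon_i)^{c_{i\gamma}}.$$
Rates $\epsilon_i>0$ are *admissible* for (L) if $\epsilon_ic_i(s)<1$ for all $i,s$. For (E) we require $\epsilon_i<1$ and put $\eta_i=-\log(1-\epsilon_i)$. Under either rule, the fixed points are the zeros of $V$.

Following [KPT], a Nash equilibrium is *weakly stable* if, whenever one player switches to a pure strategy in her support, every other player remains indifferent among the strategies in his support.

**The source.** [PPP, Theorems 4.1, 4.5, 4.6] states the following for (L), in every congestion game and at all admissible rates:

- $\Psi$ strictly decreases away from fixed points.
- All limit points of orbits are fixed points.
- If the fixed points are isolated, fully mixed orbits converge to Nash equilibria.

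That paper also finds cycles and chaos for (E) from symmetric initial conditions, which form a null set. Its Section 6 asks whether this can happen for generic initial conditions.

**Other work on (L).** Losert and Akin [LA] prove pointwise convergence for quadratic common payoffs. Falniowski and Mertikopoulos [FM] treat symmetric $2\times2$ games. Panageas, Piliouras and Wang [PPW] prove almost-everywhere convergence to second-order stationary points, for a common objective, sufficiently small rates and isolated stationary points.

**Other work on (E).** For costs in $[0,1]$, the best general condition I know for monotonicity of $\Psi$ is $\eta<1/\sqrt N$, due to Cen, Chen and Chi [CCC] and Sun et al. [S+]. Chaos on the symmetric diagonal and in nonatomic games is studied in [CFMP].

**Pointwise convergence.** Chen, Fan and So [CFS] prove iterate convergence of Bregman methods by a Łojasiewicz argument after reparametrization. Rule (E) with a common rate is entropic mirror descent, so I regard its pointwise convergence at small rates as known. In continuous time, [KPT] proves almost-everywhere convergence to the set of weakly stable equilibria, and [APPS] proves pointwise convergence for Euclidean follow-the-regularized-leader.

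## 2. Results

The theorem of [PPP] cannot be strengthened as it stands, because it is false.

**Theorem 1.** *Let four players share two identical links with latencies $(\ell(1),\dots,\ell(4))=(1,56,57,58)$. Under (L) with the admissible rate $\epsilon=1/60$, there are finitely many fixed points, and there is a fully mixed orbit of period two.*

To state the replacement, define for each edge
$$d_e(k)=\ell_e(k+1)-\ell_e(k),\qquad d_e^*(k)=\max_{j\le k}|d_e(j)|,\qquad w_e(k)=\sum_{j=k}^{n_e-1}d_e^*(j),$$
$$M_e=\max_{1\le k\le n_e}\big(\ell_e(k)+\tfrac12w_e(k)\big).$$
For each player put $M^{(i)}=\max_{\gamma\in S_i}\sum_{e\in\gamma}M_e$.

**Theorem 2 (main theorem).** *Assume one of the following.*

- **(A)** *The rule is (L), the game is any congestion game, and $\epsilon_iM^{(i)}<1$ for all $i$.*
- **(B)** *The rule is (L) or (E), the game is any potential game with costs in $[0,1]$, and $1/\epsilon_i>1+\sqrt{N/(8\pi)}$ for all $i$.*
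- **(C)** *The rule is (L), all players have the same cost function, and the rates are admissible.*

*Then:*

1. *There is $b>0$ such that $\Psi(p)-\Psi(Tp)\ge bV(p)$ on $\Delta$.*
2. *Every orbit has finite length and converges to a fixed point $p^*$. For some $\nu>0$ depending only on the game,*
$$\|p(t)-p^*\|=O(t^{-\nu}),\qquad \Psi(p(t))-\Psi(p^*)=O(t^{-1-2\nu}),$$
*with constants that may depend on the orbit.*
3. *If $p(0)$ is fully mixed, then $p^*$ is a Nash equilibrium. For Lebesgue-almost every $p(0)$ it is weakly stable.*

For $0<\alpha\le1$, call a latency *$\alpha$-convex* if $d_e(k)\ge\alpha\, d_e(j)\ge0$ whenever $j\le k$. Every nondecreasing convex latency is $\alpha$-convex. This includes all polynomials with nonnegative coefficients.

**Corollary 3.** *In a symmetric or load-balancing game with ½-convex latencies, conclusions 1–3 hold for (L) at all admissible rates.*

*Proof.* Here $d_e^*\le2d_e$, so $M_e=\ell_e(n_e)$. In both classes of games, all edges of a given strategy can be fully loaded at once. Hence $M^{(i)}=\max_sc_i(s)$, and (A) is exactly admissibility. ∎

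**Theorem 4 (sharpness).**

- **(a)** *For every $\alpha\in(0,\frac12)$, there is a game on two identical $\alpha$-convex links in which (L), at an admissible rate, has nonconvergent fully mixed orbits.*
- **(b)** *Let $N\ge2$, $\epsilon<1$ and $1/\epsilon<\frac12+\sqrt{(N-2)/(8\pi)}$. There is an $N$-player congestion game with costs in $[0,1]$ in which both rules have nonconvergent fully mixed orbits at rate $\epsilon$.*
- **(c)** *Corollary 3 fails for arbitrary strategy sets, even with positive nondecreasing convex latencies.*

For either rule, let $\epsilon_N^*\le1$ be the largest number such that, at every smaller common rate, all orbits converge in all $N$-player potential games with costs in $[0,1]$. Theorems 2 and 4(b) give
$$\boxed{\ \sqrt{\frac{N-2}{8\pi}}+\frac12\ \le\ \frac1{\epsilon_N^*}\ \le\ \sqrt{\frac N{8\pi}}+1\ }$$
So $1/\epsilon_N^*$ is determined up to an additive $\frac12+o(1)$. For (E), this enlarges the range $\eta<1/\sqrt N$ by the asymptotic factor $\sqrt{8\pi}\approx5.01$, and no larger factor is possible.

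**Theorem 5 (chaos on an open set).** *There is an absolute constant $C$ such that, for every large even $N$, some $N$-player potential game with costs in $(0,1)$ has the following property. For either rule at rate $C/\sqrt N$, there is a compact set $U$ of fully mixed profiles, with nonempty interior in $\Delta$, such that:*

- *$T^3U\subset U$, and no orbit starting in $U$ converges;*
- *$\|DT^{3t}(p)\|\ge c\,(7/4)^t$ for all $p\in U$ and $t\ge0$, where $c>0$;*
- *almost every orbit starting in $U$ is not asymptotic to any periodic orbit.*

*The same maps $T$ arise, at admissible rates, in a congestion game with positive nondecreasing convex latencies.*

The main new ingredients are the descent inequalities under (A) and (B) and the constructions in Theorems 1, 4 and 5. Case (C) is the case in which the Baum–Eagon argument of [PPP] is valid. The passage from descent to convergence uses established methods, credited in Section 5.

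## 3. Proof of Theorem 1

Let every player choose link 1 with probability $1/3$. The expected costs of the two links are
$$\frac{8\cdot1+12\cdot56+6\cdot57+58}{27}=40,\qquad \frac{1+6\cdot56+12\cdot57+8\cdot58}{27}=55 .$$
The next probability of link 1 is
$$\frac{\frac13(60-40)}{\frac13(60-40)+\frac23(60-55)}=\frac23 .$$
The links are identical, so the following step returns to $1/3$.

At a fixed point, every player who mixes is indifferent. A player's cost difference between links 1 and 2 is a symmetric function of the other three players' probabilities of link 1, strictly increasing in each. Hence all mixing players use the same probability. If at least two players mix, that probability is determined by the pure choices of the rest. A lone mixing player cannot be indifferent, because the other three split unevenly. So there are finitely many fixed points. ∎

**The gap in [PPP].** Their Lemma 4.3 differentiates the identity $\hat c_i=\Psi+\mathbb ED_i$ in the single coordinate $p_{i\gamma}$. The identity holds on $\Delta$, but that direction leaves $\Delta$. For the polynomial $\Psi=\sum_s\Phi(s)\prod_jp_{js_j}$, the derivative on $\Delta$ is $c_{i\gamma}-\mathbb ED_i$, not $c_{i\gamma}$. The missing term is independent of $\gamma$, but rule (L) is not invariant under such shifts.

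## 4. The descent inequality

We prove conclusion 1 of Theorem 2. Let $1+h_{i\gamma}>0$ be the normalized multiplier of the rule, so that $(Tp)_{i\gamma}=p_{i\gamma}(1+h_{i\gamma})$. Let $\mathbb E_i$ denote the average over $\gamma\sim p_i$. Then $\mathbb E_ih_{i\gamma}=0$. Put
$$\sigma_i^2=\mathbb E_ih_{i\gamma}^2,\qquad G_i=-\mathbb E_i[h_{i\gamma}c_{i\gamma}],\qquad v=Tp-p .$$
Since $v$ is tangent to $\Delta$, Taylor's formula gives
$$\Psi(p)-\Psi(Tp)=\sum_iG_i-R,\qquad R=\int_0^1(1-\tau)\,D^2\Psi(p+\tau v)[v,v]\,d\tau. \tag{1}$$

Under either rule, $h_{i\gamma}-h_{i\delta}$ equals $c_{i\delta}-c_{i\gamma}$ times a factor lying between two positive constants independent of $p$. Expressing variances and covariances through two independent samples, we get, uniformly on $\Delta$,
$$\sum_i\sigma_i^2\asymp\sum_iG_i\asymp V(p). \tag{2}$$
Under (L), put $u_i=1/\epsilon_i-\hat c_i$. Then $h_{i\gamma}=(\hat c_i-c_{i\gamma})/u_i$ and $G_i=u_i\sigma_i^2$.

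We will use Chebyshev's integral inequality in the form
$$\int_0^1(1-\tau)a(\tau)\,d\tau\le\frac12\int_0^1a(\tau)\,d\tau\qquad\text{for nondecreasing }a. \tag{3}$$

### 4.1 Case (A)

We prove the explicit bound
$$\Psi(p)-\Psi(Tp)\ge\sum_i\big(1/\epsilon_i-M^{(i)}\big)\sigma_i^2 . \tag{4}$$

Fix an edge $e$ and consider its $n_e$ possible users. Let $x_i$ and $x_i+\xi_i$ be the probabilities that player $i$ uses $e$ under $p$ and $Tp$. The edge contributes a multilinear function $\Psi_e(x)$ to $\Psi$, and a corresponding term $R_e$ to $R$.

Let $L_{-i}$ and $L_{-ij}$ be the loads on $e$ without the indicated players. When players use $e$ independently with probabilities $y$, define
$$A_{ij}(y)=\mathbb E_y\,d_e^*(1+L_{-ij}),\qquad W_i(y)=\mathbb E_y\,w_e(1+L_{-i}).$$
For $i\ne j$ we have $\partial_i\partial_j\Psi_e(y)=\mathbb E_y\,d_e(1+L_{-ij})$. Therefore
$$|\partial_i\partial_j\Psi_e|\le A_{ij}=A_{ji},\qquad \partial_jW_i=-A_{ij},\qquad W_i(\mathbf 1)=0 .$$
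Also, $A_{ij}$ is nondecreasing in every coordinate, because $d_e^*$ is nondecreasing.

The number $\xi_i$ is the covariance under $p_i$ of $h_{i\gamma}$ and the indicator of $e\in\gamma$. Thus $\xi_i^2\le\sigma_i^2x_i(1-x_i)$. Regrouping the factors and applying the AM–GM inequality,
$$2|\xi_i\xi_j|\le\sigma_i^2x_i(1-x_j)+\sigma_j^2x_j(1-x_i).$$
Put $x^\tau=x+\tau(\mathbf 1-x)$. Then $x+\tau\xi\le x^\tau$ coordinatewise, so
$$R_e\le\sum_i\sigma_i^2x_i\int_0^1(1-\tau)a_i(\tau)\,d\tau,\qquad a_i(\tau)=\sum_{j\ne i}A_{ij}(x^\tau)(1-x_j).$$
The function $a_i$ is nondecreasing and equals $-\frac d{d\tau}W_i(x^\tau)$. By (3) and the definition of $M_e$,
$$R_e\le\sum_i\sigma_i^2x_i\cdot\tfrac12W_i(x)\le\sum_i\sigma_i^2x_i\big(M_e-\mathbb E_x\ell_e(1+L_{-i})\big).$$
Summing over edges gives $R\le\sum_i\sigma_i^2(M^{(i)}-\hat c_i)$. Substituting this and $G_i=(1/\epsilon_i-\hat c_i)\sigma_i^2$ into (1) proves (4). Conclusion 1 follows from (2).

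### 4.2 Case (B)

Put $\kappa=\sqrt{N/(2\pi)}$.

**Lemma 6.** *If $X_1,\dots,X_{N-1}$ are independent, have mean zero, and each take values in an interval of length 1, then $\mathbb E|\sum_jX_j|\le\kappa$.*

*Proof.* Let $n=N-1\ge1$, and suppose $X_j\in[-x_j,1-x_j]$. By convexity, replacing $X_j$ by a centered Bernoulli$(x_j)$ variable cannot decrease the expectation. Hoeffding [H] proved that, among sums of $n$ independent Bernoulli variables with a given mean, the binomial maximizes the expectation of every convex function. So it suffices to bound $\mathbb E|\mathrm{Bin}(n,x)-nx|$ for $0<x<1$.

Let $k=\lfloor nx\rfloor+1$, so that $1\le k\le N-1$. De Moivre's identity gives
$$\mathbb E|\mathrm{Bin}(n,x)-nx|=2k\binom nkx^k(1-x)^{N-k}=\frac{2k(N-k)}N\binom Nkx^k(1-x)^{N-k}.$$
The last expression is largest at $x=k/N$. Stirling's formula, whose logarithmic remainder is positive and decreasing, then gives
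$$\binom Nkx^k(1-x)^{N-k}\le\sqrt{\frac N{2\pi k(N-k)}} .$$
Hence the expectation is at most $\sqrt{2k(N-k)/(\pi N)}\le\kappa$. ∎

For $q\in\Delta$, let $\mathcal H_q$ be the space of tuples $f=(f_i)$, where $f_i$ is a function on the support of $q_i$ with $q_i$-mean zero. Give it the inner product $\sum_i\mathbb E_q[f_if_i']$. Define an operator $K_q$ on $\mathcal H_q$ by
$$(K_qf)_i(\gamma)=\mathbb E_q\Big[c_i(\gamma,s_{-i})\sum_{j\ne i}f_j(s_j)\Big]-\text{const}_i,$$
where the constant makes the mean zero. Since $c_i-\Phi$ does not depend on $s_i$,
$$\langle f',K_qf\rangle=\sum_{i\ne j}\mathbb E_q[\Phi f_i'f_j]=D^2\Psi(q)[qf',qf].$$
In particular, $K_q$ is self-adjoint.

**Lemma 7.** *If costs lie in $[0,1]$, then $\|K_q\|\le\kappa$.*

*Proof.* By self-adjointness it suffices to bound the eigenvalues, and for this we may use any norm. Use $\max_i\operatorname{osc}f_i$, where $\operatorname{osc}=\max-\min$. If this norm of $f$ is 1, then Lemma 6 and $|c_i(\gamma,\cdot)-c_i(\delta,\cdot)|\le1$ give
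$$|(K_qf)_i(\gamma)-(K_qf)_i(\delta)|\le\mathbb E_q\Big|\sum_{j\ne i}f_j\Big|\le\kappa .$$
So every eigenvalue has modulus at most $\kappa$. ∎

Apply Lemma 7 at $q=p+\tau v$ with $f=h/(1+\tau h)$. This gives
$$R\le\kappa\sum_i\mathbb E_iJ(h_{i\gamma}),\qquad J(h)=h^2\int_0^1\frac{1-\tau}{1+\tau h}\,d\tau .$$
Put $r_i=1/\epsilon_i-1$. We claim that, under both rules,
$$\mathbb E_iJ(h_{i\gamma})\le G_i/(2r_i). \tag{5}$$

*Rule (L).* Both $1$ and $1+h_{i\gamma}$ are at least $r_i/u_i$, and hence so is $1+\tau h_{i\gamma}$. Thus $J(h_{i\gamma})\le u_ih_{i\gamma}^2/(2r_i)$, which gives (5).

*Rule (E).* Here $G_i=\eta_i^{-1}\mathbb E_i[h_{i\gamma}\log(1+h_{i\gamma})]$ and $h_{i\gamma}\le e^{\eta_i}-1=1/r_i$.

- If $h\le0$, then (3) gives $J(h)\le\frac12h\log(1+h)$, and $r_i\eta_i\le1$.
- If $0<h\le1/r_i$, then $J(h)\le h^2/2$, and $h/\log(1+h)\le1/(r_i\eta_i)$ by monotonicity.

In both cases $J(h)\le h\log(1+h)/(2r_i\eta_i)$, which gives (5).

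Therefore
$$\Psi(p)-\Psi(Tp)\ge\sum_i\Big(1-\frac\kappa{2r_i}\Big)G_i .$$
Hypothesis (B) says exactly that $r_i>\kappa/2$. Conclusion 1 follows from (2).

### 4.3 Case (C)

This is a quantitative form of the argument in [BE, PPP]. Take $\Phi$ to be the common cost $c$, and let $\beta=\min_i1/\epsilon_i$. The polynomial
$$Q(p)=\sum_s(\beta-c(s))\prod_ip_{is_i}+\sum_{i,\gamma}(1/\epsilon_i-\beta)p_{i\gamma}$$
has nonnegative coefficients. On $\Delta$ it satisfies $Q=\text{const}-\Psi$ and $\partial_{i\gamma}Q=1/\epsilon_i-c_{i\gamma}$. Each term $m$ of $Q$ with $m(p)>0$ obeys $m(Tp)-m(p)\ge m(p)\log\frac{m(Tp)}{m(p)}$. Summing over terms,
$$\Psi(p)-\Psi(Tp)\ge\sum_iu_i\,\mathbb E_i\big[(1+h_{i\gamma})\log(1+h_{i\gamma})-h_{i\gamma}\big].$$
The $h_{i\gamma}$ are uniformly bounded above, so the bracket is at least a positive constant times $h_{i\gamma}^2$. The $u_i$ are bounded away from zero. Now apply (2).

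## 5. From descent to convergence

### Conclusion 2

We use the Łojasiewicz method [Ł, AMA] in the classical square-root coordinates; compare [CFS]. Łojasiewicz's inequality says that if $f$ is real-analytic near $y_0$, then $|f-f(y_0)|^\theta\le C|\nabla f|$ near $y_0$, for some $C$ and some $\theta<1$.

Let $f(y)=\Psi(p)$, where $p_{i\gamma}=y_{i\gamma}^2/|y_i|^2$. This function is analytic near the compact set $Y=\{y:|y_i|=1\text{ for all }i\}$. On $Y$,
$$\partial f/\partial y_{i\gamma}=2y_{i\gamma}(c_{i\gamma}-\hat c_i),\qquad\text{so}\qquad|\nabla f|^2=4V .$$
Cover $Y$ by finitely many Łojasiewicz neighborhoods, and choose $\theta\in(\frac12,1)$ valid for all of them. For every real $\Psi^*$ there are then $C,\delta>0$ such that
$$|\Psi(p)-\Psi^*|^\theta\le C\sqrt{V(p)}\qquad\text{whenever }|\Psi(p)-\Psi^*|\le\delta. \tag{6}$$
Indeed, in a neighborhood whose center has value $\Psi^*$, this is the local inequality. In any other neighborhood, the local inequality bounds $V$ away from zero at such points once $\delta$ is small.

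Along an orbit, let $\Psi^*=\lim\Psi(p(t))$, $e_t=\Psi(p(t))-\Psi^*$ and $V_t=V(p(t))$. If some $e_t=0$, then conclusion 1 shows that the orbit is eventually constant. Otherwise, concavity, conclusion 1, (6) and (2) give, for large $t$,
$$e_t^{1-\theta}-e_{t+1}^{1-\theta}\ge(1-\theta)e_t^{-\theta}\,bV_t\gtrsim\sqrt{V_t}\gtrsim\sum_i\sigma_i\ge\|p(t+1)-p(t)\|_1 .$$
So the orbit has finite length. Its limit $p^*$ is fixed, and $\|p(t)-p^*\|=O(e_t^{1-\theta})$.

Similarly, by convexity,
$$e_{t+1}^{1-2\theta}-e_t^{1-2\theta}\ge(2\theta-1)e_t^{-2\theta}\,bV_t\gtrsim1 .$$
Thus $e_t=O(t^{-1/(2\theta-1)})$. Both rates follow with $\nu=(1-\theta)/(2\theta-1)$.

### Conclusion 3

Let $p(0)$ be fully mixed, and suppose $c_{i\gamma}(p^*)<\hat c_i(p^*)$. Since $p^*$ is fixed, $h_{i\gamma}(p^*)>0$ under either rule. The positive numbers $p_{i\gamma}(t)$ would then eventually grow geometrically, which is impossible. So $p^*$ is a Nash equilibrium.

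For weak stability we use a version of the standard saddle-avoidance argument (see [PPW]) that does not need $T$ to be invertible.

**Lemma 8.** *Consider either rule at any admissible rates, and let $k\ge1$. The set of $p$ for which $T^{kt}p$ converges to a point $q$ where $DT^k(q)$ has spectral radius greater than 1 is Lebesgue-null in $\Delta$.*

*Proof.* The map $T$ is analytic near $\Delta$ in the affine hull of $\Delta$. At a pure profile $s$, use the coordinates $(p_{i\gamma})_{\gamma\ne s_i}$. There $DT$ is diagonal, with positive entries $1+h_{i\gamma}$. So the analytic function $\det DT$ vanishes only on a null set. By the inverse function theorem, preimages of null sets under $T$ are null.

Fix $q$ as in the statement, and let $A=DT^k(q)$. Split the tangent space as $E^u\oplus E^0$, according to whether eigenvalues have modulus $>1$ or $\le1$. Choose norms and numbers $1<a<a'$ such that $|A\xi|\ge a'|\xi|$ on $E^u$ and $|A\xi|\le a|\xi|$ on $E^0$. Use the maximum norm on the sum. Take an open ball $B_q$ about $q$ on whose closure $T^k-A$ is $\delta$-Lipschitz, where $2\delta<a'-a$.

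Let $Z_q$ be the closed set of points of $\Delta$ whose forward $T^k$-orbits stay in $\overline{B_q}$. Suppose the difference $\xi$ of two points of $Z_q$ satisfies $|\xi^u|\ge|\xi^0|$. One step preserves this inequality and multiplies $|\xi^u|$ by at least $a'-\delta>1$. Boundedness forces $\xi=0$. Thus $Z_q$ meets each translate of $E^u$ at most once, and it is null by Fubini's theorem.

Countably many balls $B_q$ cover all the points $q$ in question. Every orbit in the statement eventually enters one of the corresponding sets $Z_q$. Its starting point therefore lies in a countable union of null sets. ∎

We finish with the trace argument of [KPT]. At a fixed point $q$, restrict $T$ to the invariant face given by the supports of $q$, and write tangent vectors as $qf$ with $f\in\mathcal H_q$. The derivative of $c_{i\gamma}-\hat c_i$ in this direction is $(K_qf)_i(\gamma)$. So $DT(q)$ acts on the face as $I-\Lambda K_q$, where $\Lambda$ multiplies block $i$ by $1/u_i$ under (L) and by $\eta_i$ under (E).

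The operator $\Lambda K_q$ is similar to $\Lambda^{1/2}K_q\Lambda^{1/2}$. The latter is self-adjoint and has zero diagonal blocks, hence zero trace. If $K_q\ne0$, it has a negative eigenvalue, so $DT(q)$ has an eigenvalue greater than 1.

By Lemma 8, $K_{p^*}=0$ for almost every $p(0)$. Apply this to $f_j=\mathbf 1_\delta/p^*_{j\delta}-1$, with the other blocks zero. It says that every other player stays indifferent on his support when $j$ switches to $\delta$. This is weak stability, and Theorem 2 is proved. ∎

## 6. Proof of Theorem 4

Consider two identical links with a nondecreasing, nonconstant latency $\ell$. Suppose all players use rate $\epsilon$ and choose link 1 with probability $x$. The expected cost of link 1 is the strictly increasing polynomial $C(x)=\mathbb E\,\ell(1+\mathrm{Bin}(N-1,x))$, and
$$C'(x)=(N-1)\,\mathbb E\,d(1+\mathrm{Bin}(N-2,x)).$$
In the coordinate $z=\log\frac x{1-x}$, the two rules become
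$$F_L(z)=z+\log\frac{1/\epsilon-C(x)}{1/\epsilon-C(1-x)},\qquad F_E(z)=z-\eta\,\big(C(x)-C(1-x)\big).$$
In both cases $F(z)-z$ has the sign opposite to $z$. So no orbit tends to $\pm\infty$, and the only possible limit is $0$.

If $F'(0)<-1$, an orbit can converge to $0$ only by landing on it. Since $F$ is analytic and nonconstant, only countably many orbits do so. Differentiating, the condition $F'(0)<-1$ reads
$$\text{(L)}\quad C'(\tfrac12)>4\big(1/\epsilon-C(\tfrac12)\big),\qquad\qquad\text{(E)}\quad\eta\,C'(\tfrac12)>4. \tag{7}$$

**(a)** Let $\varphi(0)=0$, and let $\varphi$ have slope 1 on $[0,x_0]$ and slope $\alpha$ on $[x_0,1]$. Since $\alpha<\frac12$, we can choose $x_0>\frac12$ with $\varphi(1)<\frac34$. The latency $\ell(k)=\varphi(k/N)$ is $\alpha$-convex, because all its increments lie in $[\alpha/N,1/N]$.

Fix $1/\epsilon\in(\varphi(1),\frac34)$, which is admissible. As $N\to\infty$, the law of large numbers gives $C(\frac12)\to\frac12$ and $C'(\frac12)\to1$. So (7) holds for (L) when $N$ is large.

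**(b)** For even $N$, let $\ell(k)=0$ for $k\le N/2$ and $\ell(k)=1$ otherwise. Then $C(\frac12)=\frac12$, and Wallis's inequality gives
$$C'(\tfrac12)=N\binom N{N/2}2^{-N}\ge N\sqrt{\frac2{\pi(N+1)}}\ge4\sqrt{\frac{N-1}{8\pi}} .$$
So (7) holds for (L) whenever $1/\epsilon<\frac12+\sqrt{(N-1)/(8\pi)}$. It then holds for (E) too, because
$$\eta=2\operatorname{artanh}\frac\epsilon{2-\epsilon}\ge\frac1{1/\epsilon-1/2}.$$
The inequalities (7) are strict, so $\ell$ may be perturbed to be strictly increasing with values in $(0,1)$. For odd $N$, use $N-1$ such players and one player on a private edge.

**(c)** Apply the following lemma to the game of Theorem 1. It is a form of Ui's representation of potential games [U].

**Lemma 9.** *After a positive constant $B_i$ is added to each player's cost, any potential game with $N\ge2$ can be realized as a congestion game with positive nondecreasing convex latencies. Rule (E) is unchanged. Rule (L) and admissibility are unchanged if $1/\epsilon_i$ is replaced by $1/\epsilon_i+B_i$.*

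*Proof.* Put $\phi_{[N]}=\Phi+\sum_jD_j$ and $\phi_{[N]\setminus\{j\}}=-D_j$. Each $\phi_I$ depends only on $s_I$, and $c_i=\sum_{I\ni i}\phi_I$. Choose $B\ge\max_I\|\phi_I\|_\infty$.

For each of these sets $I$ and each partial profile $s_I$, create an edge. Player $i\in I$ uses it exactly when she plays $s_i$, and players outside $I$ never use it. Its latency is $1$ at loads below $|I|$ and $1+B+\phi_I(s_I)$ at load $|I|$.

All strategies of player $i$ contain the same number of edges. For each $I\ni i$, exactly one of her edges of type $I$ is fully loaded. So her cost is $c_i$ plus a positive constant. The claims about the rules follow from their definitions. ∎

## 7. Proof of Theorem 5

We build a chaotic gradient map of the plane, realize it with two large groups of players, and check that it attracts nearby asymmetric profiles.

**Step 1: a planar map.** Identify $\mathbb R^2$ with $\mathbb C$. Choose a smooth function $H$ with
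$$H(z)=\begin{cases}\operatorname{Re}(z^3/3+100z),&|z|\le3,\\ 200\operatorname{Re}z+5|z-100|^2,&|z-100|\le5,\\ |z-200|,&1\le|z-200|\le50.\end{cases}$$
Let $g=\nabla H$ and $A=\{\frac12\le|z|\le2\}$. Starting from $z\in A$, the map $g$ acts by
$$z\mapsto100+\bar z^2\mapsto200+10\bar z^2\mapsto\bar z^2/|z|^2 .$$
In polar coordinates, $g^3(\theta,\rho)=(-2\theta,1)$. At the points $z$, $g(z)$ and $g^2(z)$, each diagonal entry of $Dg$ is at least $-4$, $10$ and $0$ respectively.

Hence there is $\delta>0$ such that every map $f$ within $\delta$ of $g$ in $C^1(\{|z|\le300\})$ has the following properties.

- **(P1)** $f^3(A)\subset\operatorname{int}A$ and $f(A)\cap A=\emptyset$.
- **(P2)** On $A$, in polar coordinates, $Df^3$ is within $1/8$ of $\operatorname{diag}(-2,0)$, in the operator norm induced by the maximum norm.
- **(P3)** For $z\in A$ and $a\in\{1,2\}$, $\ \sum_{k=0}^2\big(\partial_af_a(f^k(z))-1\big)\ge2$.

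Cut off $H-|z|^2/2$ outside a larger disc, periodize it, and truncate its Fourier series. This gives a real trigonometric polynomial $F(z)=\sum_\omega b_\omega e^{\mathrm i\langle\omega,z\rangle}$ such that $z+\nabla F(z)$ is within $\delta/2$ of $g$ in the above norm. Put
$$\tilde F(z)=\sum_\omega b_\omega e^{|\omega|^2/2}e^{\mathrm i\langle\omega,z\rangle},$$
and fix $B>\sup|\nabla\tilde F|$. None of these choices depends on $N$.

**Step 2: the game.** Let $N=2n$. Split the players into two groups of size $n$, and let $a(j)$ be the group of player $j$. Strategies are $s_j=\pm1$. Define
$$Z_a(s)=n^{-1/2}\sum_{j:\,a(j)=a}s_j,\qquad P(s)=\sqrt n\,\tilde F(Z(s)),\qquad c_i(s)=\frac12-\frac{P(s)-P(-s_i,s_{-i})}{4B}.$$
Costs lie in $(0,1)$, and $-P/(2B)$ is a potential. Take $\epsilon=2B/\sqrt n$, so that $C=2\sqrt2B$.

On fully mixed profiles use the coordinates $z_j=\frac{\sqrt n}2\log(p_{j,+}/p_{j,-})$. Then $\mathbb Es_j=\tanh(z_j/\sqrt n)$. Put
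$$Q_i=\tfrac12\,\mathbb E\big[P(+1,s_{-i})-P(-1,s_{-i})\big]\in[-B,B].$$
This does not depend on $z_i$, and $c_{i,\pm}=\frac12\mp Q_i/(2B)$. The update is $z_i\mapsto z_i+\chi_n(Q_i)$, where
$$\chi_n(Q)=\sqrt n\operatorname{artanh}\frac Q{\sqrt n\,(1-\epsilon/2)}\quad\text{under (L)},\qquad\chi_n(Q)=\frac\eta\epsilon\,Q\quad\text{under (E)}.$$
In both cases $\chi_n$ tends to the identity in $C^1[-B,B]$.

Let $\mathcal D\cong\mathbb R^2$ be the invariant plane on which $z_j$ is constant within each group, and let $f_n=T|_{\mathcal D}$. A term $e^{\mathrm i\langle\omega,\cdot\rangle}$ of $\tilde F$ contributes to $Q_i$ the amount
$$\mathrm i\sqrt n\,\sin\frac{\omega_{a(i)}}{\sqrt n}\ \prod_{j\ne i}\Big(\cos\frac{\omega_{a(j)}}{\sqrt n}+\mathrm i\tanh\frac{z_j}{\sqrt n}\,\sin\frac{\omega_{a(j)}}{\sqrt n}\Big).$$
On $\mathcal D$ this tends to $\mathrm i\,\omega_{a(i)}e^{\mathrm i\langle\omega,z\rangle-|\omega|^2/2}$. The convergence is locally uniform even when the two coordinates are complex, so the derivatives converge too. Thus $f_n\to\mathrm{id}+\nabla F$ in $C^1$ on compact sets, and $f_n$ satisfies (P1)–(P3) for large $n$.

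**Step 3: transverse contraction.** At a point of $\mathcal D$, the diagonal entries of $DT$ equal 1. By symmetry, the off-diagonal entries within group $a$ all equal
$$k_a=\frac{\partial_a(f_n)_a-1}{n-1},$$
and each of the two blocks between the groups has constant entries. So $DT$ preserves $\mathcal D$ and $\mathcal D^\perp$. It multiplies zero-sum vectors supported in group $a$ by $1-k_a$.

Starting from $A$, the product of three successive such factors is positive. By (P3), it is at most $1-2/(n-1)+O(n^{-2})$, uniformly on $A$. For large $n$, therefore, $DT^3$ has norm less than 1 on $\mathcal D^\perp$ at every point of $A$.

Fix such an $n$, and put
$$U=\{z+u:\ z\in A\subset\mathcal D,\ u\in\mathcal D^\perp,\ |u|\le r\}.$$
The $\mathcal D^\perp$-component of $T^3(z+u)$ vanishes at $u=0$. For small $r$, its derivative in $u$ has norm less than 1 throughout $U$. Together with (P1) and compactness, this gives $T^3U\subset\operatorname{int}U$ and $TU\cap U=\emptyset$ for small $r$. A convergent orbit starting in $U$ would have a fixed limit in $U$, so no such orbit exists.

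**Step 4: expansion.** Use the coordinates $(\theta,\rho,u)$ on $U$, with tangent norm $\|\xi\|=\max(|\xi_\theta|,|\xi_\rho|,|\xi_u|)$. By (P2), after shrinking $r$, the derivative $DT^3$ at each point of $U$ is within $1/4$ of a block matrix $\operatorname{diag}(-2,0,\Gamma)$ with $\|\Gamma\|<1$.

Suppose $|\xi_\theta|=\|\xi\|$. The $\theta$-component of $DT^3\xi$ then has size at least $\frac74\|\xi\|$, and the other components have size at most $\frac54\|\xi\|$. So this cone is invariant, and its vectors grow by a factor of at least $7/4$ under $T^3$. The coordinate change has bounded distortion on the compact set $U$, so the stated bound on $\|DT^{3t}\|$ follows.

Finally, suppose the orbit of $p\in U$ is asymptotic to a periodic orbit. For some multiple $k$ of 3, $T^{kt}p$ then converges to a fixed point $q\in U$ of $T^k$. By the expansion just proved, $DT^k(q)$ has spectral radius greater than 1. Lemma 8, applied for each $k$, shows that such points $p$ form a null set. Lemma 9 gives the realization as a congestion game. ∎

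## 8. What remains open

The two bounds on $1/\epsilon_N^*$ differ by $\frac12+o(1)$, and I have not determined the exact value. I also do not know whether (L) can fail to converge at admissible rates with only two or three players.
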